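# Unbinding of vortices by random phase shifts at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground state of the Coulomb gas describing vortices in the two-dimensional XY model with Gaussian random phase shifts. In the limit of large core energy we determine the density of vortex pairs and the length at which screening sets in. The results confirm, in this limit, the unbinding threshold $\sigma=\pi/8$ predicted in [6, 15].

## 1. Introduction

Positional disorder in a Josephson array adds a quenched phase shift to each bond of the XY model. We ask how large the variance $\sigma$ of these shifts can be before the vortices of the ground state unbind.

Rubinstein, Shraiman and Nelson [17] predicted that any $\sigma>0$ unbinds them at low enough temperature, and Korshunov [12] argued that the bound phase may not exist at all. Nattermann, Scheidl, Korshunov and Li [15] and Cha and Fertig [6] argued instead for a positive threshold. It is expected to depend on the core energy of a vortex [20] and to tend to $\pi/8$ as that energy tends to infinity [15]. Renormalization group treatments [5, 19, 20] support this picture. On the mathematical side, the bound phase without disorder was constructed in [9], and its threshold at low activity was reached in [13]. Random phase shifts were treated in [10] on the Nishimori line, in dimensions three and higher. We know of no rigorous result on the disorder threshold.

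The value $\pi/8$ comes from comparing the energy $\pi\log R$ of one vortex with the maximum $\sqrt{8\pi\sigma}\log R$ of the random potential, cf. [3]. As stressed in [5], this comparison does not settle the question. The ground state contains many small dipoles, which are polarized by the disorder and by each other through a non-summable interaction. We have two aims: (1) to control this polarization, and (2) to deduce the exact asymptotics of the pair density and of the screening length.

Let $\Omega\subset\mathbb Z^2$ be a square of side $L$ and let $a=1/10$. A *configuration* is a map $q:\Omega\to\{-1,0,1\}$ with $\sum q_x=0$. Its energy, cf. [20, (2.6)], is
$$H(q)=-\pi\sum_{x\ne y}q_xq_y\log\frac{|x-y|}{a}+E\sum_xq_x^2-\sum_xq_xV(x).\tag{1.1}$$
Here $E$ is the core energy and $V$ is a centered Gaussian field with $\mathbb E(V(x)-V(y))^2=4\pi\sigma\log(|x-y|/a)$. The minimizer is almost surely unique. We pair its vortices with antivortices, closest first, and denote by $n(r)$ the expected number per site of vortices in pairs of length at least $r$. Set
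$$v=\sqrt{8\pi\sigma},\qquad t_c=\begin{cases}\infty,&\sigma\le\pi/8,\\ (v-\pi)^{-1},&\sigma>\pi/8,\end{cases}\qquad I(t)=\frac{(1+\pi t)^2}{2\pi\sigma t}-2t.$$
The function $I$ is the exponent given by the independent pair approximation of [15, 20].

Our main results are Theorems 5.1 and 5.2. The first states that, in the thermodynamic limit,
$$\lim_{E\to\infty}\frac1E\log n(e^{tE})=-\inf_{t<t'<t_c}I(t')\qquad\text{for }0\le t<t_c.$$
The second does not involve the pairing. It says that screening begins at a length $\xi$ with $\log\xi/E\to t_c$. Thus $\xi$ is exponential in $E$ if $\sigma>\pi/8$, and is larger than every exponential if $\sigma\le\pi/8$. Near the threshold $t_c\sim1/(4(\sigma-\pi/8))$, which is the form of divergence predicted in [5, 15].

We do not prove that $\xi=\infty$ at a fixed value of $E$, and we do not treat positive temperature. Both questions remain open.

Section 2 introduces the pairing and an a priori bound on the potential. Section 3 contains the upper bound for $n(r)$. Its main step shows that resampling the disorder in one region barely changes the polarization elsewhere. In Section 4 we construct the events that give the matching lower bound, and Section 5 combines the two.

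## 2. Preliminaries

Let $g(z)=-\log\max(|z|,a)$ and $\tau(x,y)=\log(|x-y|/a)$. We call $B(x,a)$ the *core* of the site $x$. For finitely supported $\lambda$ on $\mathbb Z^2$, put
$$h_\lambda=2\pi\sum_x\lambda_xg(\cdot-x),\qquad\langle\lambda,f\rangle=\sum_x\lambda_xf(x).$$
Then $-\Delta h_\lambda=4\pi^2\hat\lambda$, where $\hat\lambda$ spreads each charge uniformly over the boundary of its core. We say $\lambda$ is *neutral* if $\sum\lambda_x=0$.

We realize $V$ on $\mathbb Z^2$, up to a constant, through an $\mathbb R^2$-valued white noise $A$ of variance $\sigma$. For neutral $\lambda,\mu$,
$$\langle\lambda,V\rangle=\frac1{2\pi}\int A\cdot\nabla^\perp h_\lambda,\qquad\mathbb E\langle\lambda,V\rangle\langle\mu,V\rangle=\sigma\langle\lambda,h_\mu\rangle.\tag{2.1}$$

From now on $q$ is the ground state and $h=h_q$. If $q+\lambda$ is a configuration, then
$$0\le H(q+\lambda)-H(q)=\tfrac12\langle\lambda,h_\lambda\rangle+\langle\lambda,h-V\rangle+E\sum_x(|q_x+\lambda_x|-|q_x|).\tag{2.2}$$
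For $\lambda=\delta_x-\delta_y$ we have $\langle\lambda,h_\lambda\rangle=4\pi\tau(x,y)$. In particular, removing a positive vortex $x$ and a negative vortex $y$ gives
$$V(x)-V(y)\ge h(x)-h(y)-2\pi\tau(x,y)+2E.\tag{2.3}$$

To define the pairing, grow a ball around each vortex at unit speed. When two balls of opposite sign touch, pair their centers and remove them, breaking ties by a fixed ordering of the unordered pairs of sites. This is the greedy matching [16], used here in the role that growing balls play in [11, 18]. Let $\ell(x)$ be the length of the pair containing $x$. By construction,
$$|x-y|\ge\min(\ell(x),\ell(y))\quad\text{if }q_xq_y=-1.\tag{2.4}$$
We write $q^{<r}$ and $q^{\ge r}$ for the parts of $q$ with $\ell<r$ and $\ell\ge r$.

All estimates are for large $E$ and are uniform in $L$ and in the points, radii and functions involved. An event holds *with overwhelming probability* (w.o.p.) if, for every $\Gamma$, it fails with probability at most $e^{-\Gamma E}$ for large $E$. As in [8], $X\prec Y$ means that $|X|\le e^{\varepsilon E}Y$ w.o.p. for every $\varepsilon>0$. We use union bounds over $e^{O(E)}$ such events without comment. A function has *scale $R$* if it is supported in a disc of radius $R$ and has Lipschitz constant $O(1/R)$.

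Our first lemma uses stability under the transfer of one charge, as in [7].

**Lemma 2.1.** *For all $\Gamma,K$ there is $C$ such that, for each $z\in\Omega$, the oscillation of $h$ on $B(z,e^{KE})$ is at most $CE$ with probability at least $1-e^{-\Gamma E}$.*

*Proof.* With that probability, $|V(x)-V(y)|\le C(E+\tau(x,y))$ for all sites $x\in B(z,3E)$ and $y\ne x$. Let $x\in\Omega$ be such a site with $q_x\le0$, and put $\omega=E+g(0)-g(\cdot-x)$. By (2.2), $h(y)\le h(x)+C\omega(y)$ at each positive vortex $y$, and trivially at $y=x$.

Let $\mu=\sup(h-h(x))/\omega$. On $B(y,1/2)$ the function $h$ is harmonic up to $O(1)$ and is at most $h(x)+\mu(\omega(y)+2)$. Harnack's inequality then gives $h\le h(x)+(\mu/2+C)\omega$ on the core of each such $y$. Outside these cores $h$ is bounded and subharmonic and $\omega$ is harmonic, so the same inequality holds everywhere. Hence $\mu\le C$, that is, $h\le h(x)+C\omega$ in the plane. If $q_x\ge0$, the symmetric lower bound holds.

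The sites of $\Omega\cap B(z,2E)$ cannot all be negative. If they were, neutrality would force $L\ge E$, and the mean of $h$ on $\partial B(z,2E)$ would exceed $h(z)+cE^2$. Likewise they cannot all be positive. So there are equal or adjacent sites $x_\pm$ among them with $q_{x_-}\le0\le q_{x_+}$. On $B(z,e^{KE})$ we get $h(x_+)-CE\le h\le h(x_-)+CE$. One more use of Harnack's inequality gives $h(x_-)\le h(x_+)+CE$. ∎

Fix a smooth radial probability density $\phi$ supported in $B(0,1)$, and let $\phi_s=s^{-2}\phi(\cdot/s)$. Define
$$g^s=-\log|\cdot|*\phi_s,\qquad h^s=2\pi\sum_yq_yg^s(\cdot-y),\qquad K_s=-\log|\cdot|-g^s.$$
The kernel $K_s$ is radial, nonnegative, nonincreasing and supported in $\overline{B(0,s)}$. It satisfies $|\nabla K_s(x)|\le1/|x|$ and $K_s(x)\ge\log(s/|x|)-C$. Moreover $g^s-g^{2s}=k(\cdot/s)$, where $k$ is smooth and supported in $B(0,2)$.

For $s\ge e^{-2\sqrt E}$, the cores contribute $O(\sqrt E)$ to $h^s-h*\phi_s$ and $O(\sqrt E/s)$ to its gradient. On the event of Lemma 2.1 we therefore have, at distance more than $s$ from the boundary of the disc,
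$$|h^s-h(z)|\le CE,\qquad|\nabla h^s|\le CE/s.\tag{2.5}$$

## 3. Upper bound for $n(r)$

The upper bound rests on showing that the random potential alone must pay for each pair in the ground state.

**Theorem 3.1.** *Let $0<t_1<t_c$, $\bar r=e^{t_1E}$ and $N=e^{\kappa E}$, with $\kappa>0$ sufficiently small. For $R\le\bar r$, the following hold w.o.p.*

*(i) If a given site lies in a pair of length at most $\bar r$, with positive end $x$ and negative end $y$, then*
$$V(x)-V(y)\ge2\pi\tau(x,y)+2E-E^{2/3}.\tag{3.1}$$

*(ii) A given disc of radius $R$ contains at most $E^{2/3}$ vortices with $\ell\ge R/N^9$.*

*(iii) If $f$ has scale $R$ and $R/N^9\le p\le R$, then $\langle q^{<p},f\rangle\prec1/N+p/R$.*

*(iv) Let $r\le\bar r$ be a power of two, and let $x,y$ be given sites with $|x-y|\le16r$. Put $W=2^{\lceil\sqrt E\rceil}$. Suppose that $B(x,2Wr)$ contains no vortex with $\ell\ge r$, and that no pair shorter than $r$ comes nearer to $x$ or $y$ than its length. Then $|h(x)-h(y)|\le E^{2/3}$.*

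The proof is an induction on the scale. Fix $t_0\in(t_1,t_c)$ and set
$$R_0=e^{t_0E},\qquad2\eta=1-(v-\pi)_+t_0>0,\qquad\theta=e^{-8\eta E/v}.$$
We take $\kappa$ so small that $N^{100}\theta\le1$, $\kappa\le t_0-t_1$ and $7\kappa\le t_0$. The inductive statement, for $t\le t_0$, is a bound on the polarization:
$$P(t):\qquad\langle q^{<R/N^7},f\rangle\prec1/N\quad\text{for all }R\le e^{tE}\text{ and all }f\text{ of scale }R.$$
It is trivially true for $t=7\kappa$.

**Definition 3.2.** An ordered pair of sites $(x,y)$ of length $|x-y|\le R_0$ is a *candidate* if $V(x)-V(y)\ge2\pi\tau(x,y)+2(1-\eta)E$. A family of pairs is *separated* if the endpoints of any two of them are at distance at least $W^{-5}$ times the smaller of the two lengths.

**Lemma 3.3.** *Fix $m$. A given separated family of $m$ pairs, of lengths $\ell_i$, consists of candidates with probability at most*
$$e^{o(E)}\prod_i\theta\ell_i^{-4}.\tag{3.2}$$
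*Consequently, the probability is at most $\theta^{m/2}$ that there is a separated family of $m$ candidates, each within $N^{10}$ times its length of a given point.*

*Proof.* Let $\lambda_i$ be the corresponding dipoles and $\tau_i=\log(\ell_i/a)$. Separation gives $|\langle\lambda_i,h_{\lambda_j}\rangle|\le C\sqrt E$ for $i\ne j$. Apply the exponential Chebyshev inequality with parameter $4/v$ to $\sum\langle\lambda_i,V\rangle$. Up to a factor $e^{o(E)}$, the bound is the product over $i$ of
$$\exp\Big(4\tau_i-\tfrac8v\big(\pi\tau_i+(1-\eta)E\big)\Big)=\exp\Big(-4\tau_i-\tfrac8v\big((1-\eta)E-(v-\pi)\tau_i\big)\Big)\le C\theta\ell_i^{-4}.$$
Summing (3.2) over the families in the second statement gives $e^{o(E)}(N^{20}\theta)^m$. ∎

**Proposition 3.4.** *If $P(t)$ holds, then (i)–(iv) of Theorem 3.1 hold with $\bar r=e^{tE}/N^{1/4}$.*

*Proof.* Fix $\Gamma$, on which the constants may depend. Consider the disc of radius $N^{13}R_0$ about the location in question, which we may assume meets $\Omega$. With probability at least $1-e^{-\Gamma E}$, the following hold at all its points $w$.

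- **(A)** The bounds of Lemma 2.1 and (2.5) hold.
- **(B)** No separated family of $m=m(\Gamma)$ candidates has each member within $N^9$ times its length of $w$.
- **(C)** For $F\in\{\phi,k,\partial_1k,\partial_2k\}$ and powers of two $s\le e^{tE}/2$, we have $|\langle q^{<2s/N^7},F((w-\cdot)/s)\rangle|\le N^{-1/2}$.

Here (C) follows from $P(t)$ on a fine net of points $w$. The rest of the proof is deterministic.

We show, by induction on $r=1,2,4,\dots\le2\bar r$, that

- every pair shorter than $r$ is a candidate, and
- for each power of two $1\le s<r$, every vortex $x$ with $\ell(x)\ge s$ has at most $C_1\sqrt E$ vortices with $\ell\ge s$ in $B(x,2s/W)$.

Passing from $r$ to $2r$ at a point uses the hypothesis only within distance $N^{11}r$, so the disc is large enough. Call a vortex *long* if $\ell\ge r$. Call a pair shorter than $r$ *close to $w$* if it comes within $N^9$ times its length of $w$.

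*Step 1. At most $C_2\sqrt E$ pairs are close to any point.* Each such pair violates separation with at most $2C_1\sqrt E$ pairs that are at least as long. Choosing pairs greedily, shortest first, produces a separated family. So (B) gives the claim with $C_2=m(2C_1+1)$.

*Step 2. The potential at a long vortex.* Let $x$ be a long vortex or an empty site, and let $s\le r$ be a power of two. Then
$$h(x)-h^s(x)=2\pi q_x\log\frac sa+2\pi\sum_{y\ne x}q_yK_s(x-y)+O(1).$$
For the pairs shorter than $r$, expand $K_s=\sum_{s'<s}k(\cdot/s')$ over powers of two. By (C), the pairs shorter than $2s'/N^7$ contribute at most $N^{-1/2}$ for each $s'$, and only $O(E)$ values of $s'$ have such pairs. What remains of a pair $(y_+,y_-)$ of length $\ell$ is
$$K_{\tilde s}(x-y_+)-K_{\tilde s}(x-y_-),\qquad\tilde s\le N^7\ell.\tag{3.3}$$
This vanishes unless the pair is close to $x$. If $|x-y_-|\ge\ell$, then $|x-y_+|\le2|x-y_-|$, and (3.3) is at least $-\log2$.

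By (2.4), this is the case when $x$ is a positive long vortex, and then all long vortices in $B(x,r)$ are positive. Treating negative $x$ symmetrically, we obtain for every long vortex
$$q_x\big(h(x)-h^s(x)\big)\ge2\pi\log\frac sa+2\pi\sum_{y\ne x\text{ long}}K_s(x-y)-CC_2\sqrt E.\tag{3.4}$$
Take $s=r$. The left side is at most $CE$, and $K_r\ge c\sqrt E$ on $B(0,2r/W)$. Thus $B(x,2r/W)$ contains at most $C_1\sqrt E$ long vortices, where for large $E$ the constant $C_1$ does not depend on $C_2$. This is the second inductive claim for $s=r$.

*Step 3. A gradient bound.* Let $r/W^2\le s_1<s_2\le Wr$ be powers of two, and suppose $B(w,s_2)$ contains $M$ long vortices. Expand $h^{s_1}-h^{s_2}$ in the same way. By (2.5), (C) and Step 1,
$$|\nabla h^{s_1}(w)|\le\frac{CE}{s_2}+\frac{C(M+\sqrt E)}{s_1}.\tag{3.5}$$
Put $r'=r/W^2$ and $U=h^{r'}$. With $s_1=r'$ and $s_2=r/W$, Step 2 shows that $U$ varies by at most $C\sqrt E$ on $B(x,r')$ for each long vortex $x$.

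*Step 4. There are at most $C\sqrt E$ long vortices in $B(w,W^2r/2)$.* Let $x$ be a positive and $y$ a negative long vortex in $B(w,2W^3r)$. By (2.3) and (3.4) with $s=r'$,
$$V(x)-V(y)\ge U(x)-U(y)+2\pi\tau(x,y)+2E-C\sqrt E.$$
So $(x,y)$ is a candidate if $U(x)-U(y)\ge-\eta E$. Take a maximal family of disjoint couples with this property, and call their endpoints exceptional. By Step 2, (B) and the greedy selection of Step 1, there are at most $C\sqrt E$ of them.

By maximality there is a constant $c_0$, with $|U-c_0|\le CE$, such that $q_x(U(x)-c_0)\le-\eta E/2$ at all the other long vortices in $B(w,2W^3r)$. By Step 3, $U-c_0$ has the sign of $-q_x$ on all of $B(x,r')$.

We now test Kato's inequality
$$\Delta|U-c_0|\ge-4\pi^2\operatorname{sgn}(U-c_0)\sum_yq_y\phi_{r'}(\cdot-y)$$
against
$$\zeta=\min\Big(1,\frac{\log_+(W^3r/|\cdot-w|)}{\log W}\Big).$$
The measure $\Delta\zeta$ has total variation $4\pi/\log W$, so the left side gives at most $C\sqrt E$. On the right side:

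- Non-exceptional long vortices contribute nonnegatively, and each one in $B(w,W^2r/2)$ contributes $4\pi^2$.
- Exceptional vortices and pairs close to $w$ contribute $O(\sqrt E)$.
- The remaining pairs that meet the support are shorter than $2r'/N^7$. By (C), all pairs this short contribute $O(W^{10}N^{-1/2})$ together.

This proves the claim.

*Step 5. Conclusion.* Let $(x,y)$ be a pair of length in $[r,2r)$. Step 4 and (3.5), with $s_1=r$ and $s_2=Wr$, give $|h^r(x)-h^r(y)|\le C\sqrt E$. Then (2.3) and (3.4) with $s=r$ give (3.1). This closes the induction and proves (i).

For (ii), take $r$ comparable to $R$ in Steps 1 and 4. Statement (iii) follows from $P(t)$ and (ii), since a pair of length $\ell$ contributes $O(\ell/R)$. In the situation of (iv), the sites $x,y$ are empty and every term (3.3) is at most $\log2$ in absolute value. So $h-h^r=O(\sqrt E)$ at $x$ and $y$, and (3.5) with $M=0$ finishes the proof. ∎

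To go to a larger scale we compare the ground states of two potentials. The next lemma bounds the cost of exchanging them inside a square.

**Lemma 3.5.** *Let $q,q'$ be the ground states for $V,V'$, with energies $H,H'$, and let $d=q'-q$. Let $\Sigma\subset\Sigma'$ be squares centered at a site, with half-sides $\rho\ge2$ and $\rho+\frac14$, where $\rho\in\mathbb Z+[\frac14,\frac12]$. Suppose that $V'-V$ extends to a harmonic function near $\Sigma'$, and put*
$$u=h_d-(V'-V),\qquad T=\int_{\partial\Sigma\cup\partial\Sigma'}|\nabla u|.$$
*If $T<1$, then $\lambda=d\mathbf 1_\Sigma$ is neutral, and both $H(q+\lambda)-H(q)$ and $H'(q'-\lambda)-H'(q')$ are at most $CT^2\log\rho$.*

*Proof.* The flux of $\nabla u$ through $\partial\Sigma$ is $-4\pi^2\sum\lambda_x$. It must vanish because $T<1$. Thus $q+\lambda$ and $q'-\lambda$ are configurations. By (2.2) the two energy differences are nonnegative, and their sum is $-\langle\lambda,w\rangle$, where $w=u-h_\lambda$.

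The function $w$ is harmonic near $\Sigma'$. Let $w^*$ be a conjugate. Since $\partial_zh_\lambda$ is holomorphic outside $\Sigma$ and vanishes at infinity,
$$\partial_zw(z)=\frac1{2\pi i}\oint_{\partial\Sigma'}\frac{\partial_zu(z')}{z'-z}\,dz'.$$
Integrating along segments, we find that $w$ and $w^*$ oscillate by at most $CT\log\rho$ on $\Sigma$. Green's formula and an integration by parts along $\partial\Sigma$ give
$$-4\pi^2\langle\lambda,w\rangle=\int_{\partial\Sigma}\big(w\,\partial_\nu u+w^*\partial_{\rm tan}u\big).$$
Both derivatives of $u$ have mean zero on $\partial\Sigma$, and the bound follows. ∎

We next show that cheap excitations rarely occur at many places at once. This is analogous to Minami's estimate [14], and it uses convexity in the disorder as in [1]. For $s\ge1/2$, fix a partition of unity made of translates by $(s/10)\mathbb Z^2$ of one nonnegative function of scale $s/4$. We call its members *$s$-bumps*.

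**Lemma 3.6.** *Fix $m$. Let $10s\le D\le R_0$, and let $B$ be a disc of radius $2WD$. The probability is at most $\theta^{m/2}$ that there are $s$-bumps $\psi_1,\dots,\psi_m$, with centers in $B$ at mutual distances at least $D$, satisfying the following.*

*(a) The support of each $\psi_i$ contains an endpoint of a pair of sites that satisfies (3.1) and has length $\ell_i\in[s/N,D/10]$.*

*(b) If $D\ge N^6s$, then $|\langle q,\psi_i\rangle|\le E$, and there are configurations $q^i$ with*
$$H(q^i)-H(q)\le e_0:=E^2(N^5s/D)^2,\qquad|\langle q^i-q,\psi_i\rangle|\ge1/E,\qquad\langle q^i-q,\psi_j\rangle=0\ \ (j\ne i).$$

*Proof.* Fix the bumps and the pairs, which form a separated family. Let $\mathcal F$ be the set of potentials for which (a) and (b) hold. For $\beta\in\mathbb R^m$ put $V_\beta=V+\sum\beta_i\psi_i$, and let $\mathcal T=\{\beta\in[0,1]^m:V_\beta\in\mathcal F\}$. This set is empty unless all the pairs are candidates for $V$. We claim that
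$$|\mathcal T|\le(N^{12}s^2/D^2)^m.$$

This is trivial if $D<N^6s$. Otherwise, let $G(\beta)$ be minus the minimal energy for $V_\beta$. For $\beta\in\mathcal T$, use the ground state and the $q^i$ as competitors. They show that
$$G(\beta+\gamma)\ge G(\beta)+\mathbf p\cdot\gamma-e_0\qquad\text{for all }\gamma\in\mathbb R^m,$$
for every $\mathbf p$ in a right-angled simplex whose legs have length at least $1/E$ and whose corner lies in $[-E,E]^m$. This simplex contains a ball $B(\mathbf p_0,c/E)$, where $\mathbf p_0$ belongs to a fixed grid of $(CE^2)^m$ points. Hence
$$G(\beta+\gamma)\ge G(\beta)+\mathbf p_0\cdot\gamma+\tfrac cE|\gamma|-e_0.$$
If $\beta$ and $\beta'$ have the same $\mathbf p_0$, adding their two inequalities gives $|\beta-\beta'|\le CEe_0$. Thus $|\mathcal T|\le(CE^3e_0)^m$, which proves the claim. By (3.2),
$$\mathbb E|\mathcal T|\le e^{o(E)}\prod_i\big(\theta\ell_i^{-4}N^{12}s^2/D^2\big).$$

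Each $\psi_i$ agrees on $\mathbb Z^2$ with a function that is constant on the cores and has bounded Dirichlet energy. By (2.1), $V_\beta$ is therefore a Cameron–Martin shift of $V$ of bounded norm. Hölder's inequality gives $\mathbb P(V\in\mathcal F)\le C_\varepsilon\mathbb P(V_\beta\in\mathcal F)^{1-\varepsilon}$ for all $\varepsilon>0$. The last displayed bound is at least $e^{-O(E)}$, so it also holds for $\mathbb P(V\in\mathcal F)$.

Finally, for each $i$ there are $O(W^2D^2)$ choices for the bump and the endpoint in its support. The sum of $\ell_i^{-4}$ over the other endpoint is $O(N^2/s^2)$. The total is at most $e^{o(E)}(N^{14}\theta)^m$. ∎

We can now prove the locality of the polarization. For a disc $B$, let $\|\mu\|_B$ be the supremum of $\langle\mu,\zeta\rangle$ over $1$-Lipschitz functions $\zeta$ vanishing outside $B$.

**Proposition 3.7.** *Assume $P(t)$, and let $\bar r=e^{tE}/N^{1/4}$. Let $b\le\bar r/20$ and $p=b/N^6\ge1$. Let $q'$ be the ground state obtained after resampling $A$ on a set disjoint from $B(z,5b)$. Then*
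$$\|q'^{<p}-q^{<p}\|_{B(z,b)}\prec b/N^4.$$

*Proof.* Statements (i)–(iii) hold for both $q$ and $q'$. Write $d=q'-q$, $d^{<s}=q'^{<s}-q^{<s}$ and $d^{\ge s}=d-d^{<s}$. We may assume that $B(z,b)$ meets $\Omega$.

By (2.1), $V'-V$ extends harmonically to $B(z,4b)$, with increments of bounded variance. Together with Lemma 2.1, this shows that $u=h_d-(V'-V)$ has oscillation $\prec1$ on $B(z,3b)$.

Fix a large integer $J$, independent of $E$. For $0\le j\le J$ put $B_j=B(z,(1+j/J)b)$ and $F_j=\|d^{<p}\|_{B_j}$. Fix $j\le J-3$ and let $Y=\int_{B_{j+2}}|\nabla u|$. We will prove that
$$Y\prec b+F_{j+3}\qquad\text{and}\qquad F_j\prec(b+Y)/N^4.\tag{3.6}$$
Iterating these from the trivial bound $F_J\le Cb^3$ proves the proposition.

*Step 1. The first estimate in (3.6).* Let $\chi$ be a cutoff supported in $B_{j+3}$ and equal to $1$ within distance $cb$ of $B_{j+2}$. If $Z$ is a vector field on $B_J$ with $|Z|\le1$, then $x\mapsto\int Z\cdot\nabla g(\cdot-x)$ is $O(b)$ on $B_J$ and has Lipschitz constant $O(\log b)$. By duality and (ii),
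$$\int_{B_J}|\nabla h_{\chi d}|\le C\log b\,\|d\|_{B_{j+3}}\prec F_{j+3}+b.$$
The function $u-h_{\chi d}$ is harmonic within distance $cb/2$ of $B_{j+2}$. By the mean value property, its gradient on $B_{j+2}$ is at most $Cb^{-1}\operatorname{osc}u+Cb^{-2}\int_{B_J}|\nabla h_{\chi d}|$. The estimate follows.

*Step 2. Reduction to charged clusters.* Put $s_i=N^i/2$, and define $i_*$ by $s_{i_*-1}\le p<s_{i_*}$. For $0\le i\le i_*$, let $X_i$ be the set of vortices of $q$ or $q'$ with $\ell\ge s_{i-1}$. An *$s$-cluster* of $X_i$ is a connected component of the graph joining its points at distance at most $s$. By (ii), the $s_{i+1}$-clusters of $X_i$ have at most $2E^{2/3}$ points and diameter at most $Es_{i+1}$.

Call an $s_i$-cluster of $X_i$ *charged* if $d^{\ge s_{i-1}}$ has nonzero sum on it. Let $\nu_i$ be the restriction of $d^{\ge s_{i-1}}$ to the charged clusters, and let $M_i$ be the number of charged clusters inside $B_{j+1}$. Then $\nu_0=d$, so
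$$d^{<p}=\sum_{i<i_*}(\nu_i-\nu_{i+1})+(\nu_{i_*}-d^{\ge p}).$$
The term $\nu_i-\nu_{i+1}$ is neutral on each $s_{i+1}$-cluster of $X_i$. Indeed, it is a sum of neutral clusters and of pairs shorter than $s_i$. The last term is likewise neutral on each $s_{i_*}$-cluster of $X_{i_*}$, and by (ii) this set has $\prec1$ points in $B_J$. Hence
$$F_j\prec Np+N\sum_{i\le i_*}s_iM_i.$$
Since $s_i\le Np$, the second estimate in (3.6) will follow from
$$M_i\prec1+\frac Y{N^5s_i}.\tag{3.7}$$

*Step 3. Covering.* Write $s=s_i$. A charged cluster meets $O(E^{2/3})$ of the $s$-bumps, and these meet no other cluster. By (iii), $\langle d^{<s/N},\psi\rangle\prec1/N$ for each bump $\psi$. So one of them satisfies $|\langle d,\psi\rangle|\ge1/E$. Select one such bump for each charged cluster in $B_{j+1}$. Its support contains a vortex of $q$ or $q'$ with $\ell\ge s/N$.

We use a stopping-time covering in the manner of [2]. Consider nested dyadic grids with sides ranging from $16s$ to about $cb$, and only squares containing a selected center. For small $c$, all the triples $3Q$ lie in $B_{j+2}$. Call $Q$ *light* if $\int_{3Q}|\nabla u|\le N^5s$.

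At most $9Y/(N^5s)$ squares of each size are not light. Subdivide from the top, and stop at a light square or at side $16s$. This covers the selected centers by $\prec1+Y/(N^5s)$ squares. Those of side $16s$ contain $O(1)$ centers. It remains to show that each light square $Q$ contains $\prec1$ selected centers.

*Step 4. Light squares.* Consider the grids of side $D=16sW^l$, with $D$ at most the side of $Q$. There are $O(\sqrt E)$ of them. Suppose that, for each $D$, every square of side $WD$ has at most $E$ subsquares of side $D$ containing a selected center of $Q$. Then $Q$ contains at most $E^{O(\sqrt E)}=e^{o(E)}$ centers, as required.

Otherwise some square of side $WD$ contains $E/4$ selected centers of $Q$ at mutual distances at least $D$. By (ii), at most $2E^{2/3}$ of the corresponding vortices have $\ell>D/10$. So for any fixed $m$ we can keep $m$ bumps whose vortices have $\ell\le D/10$ and belong to the same ground state, say $q$. By (i), they satisfy (a) of Lemma 3.6.

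Suppose $D\ge N^6s$. Since $Q$ is light, averaging over $\rho\in[D/10,D/5]$ gives squares $\Sigma\subset\Sigma'$ around each bump with $T\le CN^5s/D<1$. Each $\Sigma$ contains the support of its own bump and misses the others. Lemma 3.5 provides the configurations $q^i$ of (b), and $|\langle q,\psi_i\rangle|\le E$ follows from (ii) and (iii).

Thus the event of Lemma 3.6 occurs, for $V$ or for $V'$, for one of $e^{O(E)}$ choices of $s$, $D$ and $B$. As $m$ is arbitrary, w.o.p. this does not happen. This proves (3.7). ∎

*Proof of Theorem 3.1.* By Proposition 3.4 it suffices to prove $P(t_0)$. For this we show that $P(t)$ implies $P(\min(t+\kappa/2,t_0))$.

Let $f$ have scale $R$, where $N^7<R\le e^{tE}N^{1/2}$. Put $b=R/N$, $p=R/N^7$ and $X=\langle q^{<p},f\rangle$. The symmetry $A\mapsto-A$ gives $\mathbb EX=0$.

Tile a square containing the $R$-neighborhood of $\operatorname{supp}f$ by $O(N^2)$ squares $U_i$ of side $b$, and let $U_0$ be its complement. Let $X^{(i)}$ be the value of $X$ after resampling $A$ on $U_i$. We use the moment form of the Efron–Stein inequality [4], which also follows from Burkholder's inequality:
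$$\|X-\mathbb EX\|_{L^m}\le C_m\Big(\sum_i\|X-X^{(i)}\|_{L^m}^2\Big)^{1/2},\qquad m\ge2.$$
Since $|X|\le CR^2$, the bound $X\prec1/N$ will follow from $X-X^{(i)}\prec N^{-2}$.

For $i=0$, split $f$ into $O(N^2)$ pieces of scale $b$. By Proposition 3.7 each contributes $\prec N^{-4}$.

For $i\ge1$, let $z$ be the center of $U_i$. Let $\chi$ be radial about $z$, equal to $1$ on $B(z,10b)$, zero outside $B(z,20b)$, and linear in between. Write
$$f=(1-\chi)f+\chi\,(f-f(z))+f(z)\chi.$$
The first term is treated as in the case $i=0$. The second is $1/N$ times a function of scale $20b$, so by (iii) it contributes $\prec N^{-2}$.

For the third term, let $\Phi(\rho)\in\mathbb Z$ be the total charge of $d^{<p}$ in $B(z,\rho)$. Then $\langle d^{<p},\chi\rangle$ is the mean of $\Phi$ over $[10b,20b]$. Apply Proposition 3.7, with a partition of unity, to radial $1$-Lipschitz functions supported in the annulus. This gives
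$$\min_{c\in\mathbb R}\int_{10b}^{20b}|\Phi-c|\prec b/N^4.$$
The minimum is attained at a median, which can be taken to be an integer. So the distance from $\langle d^{<p},\chi\rangle$ to an integer is $\prec N^{-4}$. By (iii), $\langle d^{<p},\chi\rangle\prec1/N$, so that integer is zero. Hence the third term contributes $\prec N^{-4}$. ∎

**Corollary 3.8.** *Let $t_1<t_c$ and $L\ge e^{t_1E}$. Uniformly for $0\le t<t_1$,*
$$\frac1E\log n(e^{tE})\le-\min\Big(\inf_{t<t'\le t_1}I(t'),\,2t_1\Big)+o(1).$$

*Proof.* By (ii), vortices with $\ell\ge e^{t_1E}$ have density at most $CEe^{-2t_1E}$. For the others use (i). If $\tau(x,y)=t'E$, then (3.1) has probability at most
$$\exp\Big(-(1-o(1))\frac{(1+\pi t')^2}{2\pi\sigma t'}E\Big).$$
The dyadic shell about $x$ that contains $y$ has $O(e^{2t'E})$ sites. Summing over the $O(E)$ shells gives the result. ∎

## 4. Lower bound for $n(r)$

We now construct events on which a long pair must be present. Fix $0<t<t_1<t_c$, with $\eta$ as in Section 3. Let $r$ be the smallest power of two with $r\ge e^{tE}$, and assume $L\ge100r$. Fix $0<\varepsilon<\eta/2$ and set
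$$\alpha=\pi+\frac{1+\varepsilon}t.$$
Since $t<t_c$, the difference $\alpha-v$ is bounded below by a positive constant independent of $\varepsilon$.

### 4.1. Definition of the events

For $x,y\in\Omega$ with $8r\le|x-y|\le16r$, put $\tilde V=V-\alpha g(\cdot-x)+\alpha g(\cdot-y)$. Let $G_{xy}$ be the event that $|\tilde V(x)-\tilde V(y)|\le\varepsilon E$ and
$$|\tilde V(w')-\tilde V(w)|\le v\,\tau(w,w')+\varepsilon E\quad\text{for }w\in\{x,y\},\ 0<|w'-w|\le4r.$$

The same inequalities for $V$ in place of $\tilde V$ hold with probability tending to one. To see this, let $V_\rho$ be the mean of $V$ over the sites of $B(w,\rho)$, for dyadic $\rho\le8r$. For $w'\in B(w,\rho)$, the variance of $V(w')-V_\rho$ is at most $2\pi\sigma\log\rho+C$. A union bound gives $|V(w')-V_\rho|\le v\log\rho+\varepsilon E/3$ for all such $w'$, except with probability $e^{-cE}$. Likewise $|V(w)-V_\rho|\le\varepsilon E/3$ except with probability $e^{-cE}$.

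By (2.1), $V-\tilde V$ is the covariance of $V$ with $\frac\alpha{2\pi\sigma}(V(x)-V(y))$. The Cameron–Martin formula therefore gives
$$\mathbb P(G_{xy})\ge\frac12\exp\Big(-\frac{\alpha^2\tau(x,y)}{2\pi\sigma}-C\varepsilon E\Big)\ge r^{-2}e^{-(I(t)+C\varepsilon)E}.\tag{4.1}$$

On $G_{xy}$ we have
$$V(x)-V(y)\ge2\pi\tau(x,y)+2E+\varepsilon E.\tag{4.2}$$
For $0<|w'-x|\le4r$ we also have
$$(\alpha-v)\tau(x,w')-\varepsilon E-C\le V(x)-V(w')\le(\alpha+v)\tau(x,w')+\varepsilon E+C,\tag{4.3}$$
and the same holds near $y$ with $-V$ in place of $V$.

### 4.2. Counting the vortices

Suppose that $G_{xy}$ occurs and that the conclusions of Theorem 3.1 hold near $x$. We claim that $B(x,2Wr)$ contains a vortex with $\ell\ge r$.

First, no pair of length $\ell<r$ comes within distance $\ell$ of $x$ or $y$. Indeed, by (4.3) the difference of $V$ across such a pair would be at most
$$(\alpha+v)\log\ell+2\varepsilon E+C\le2\pi\log\ell+2E-(2\eta-3\varepsilon)E+C,$$
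contradicting (3.1). If the claim failed, then $x$ and $y$ would be empty and (iv) would give $|h(x)-h(y)|\le E^{2/3}$. By (2.2) and (4.2), adding $\delta_x-\delta_y$ would lower the energy. This proves the claim.

If $G_{xy}$ and $G_{x'y'}$ both occur and $0<|x-x'|\le4r$, then adding the two lower bounds in (4.3) gives $\tau(x,x')\le C\varepsilon E$. The same applies to $y,y'$. So each vortex is produced by at most $e^{C\varepsilon E}$ couples $(x,y)$. There are at least $c|\Omega|r^2$ couples, and the exceptional events in Theorem 3.1 are negligible compared with (4.1). Letting $\varepsilon\to0$, we obtain the following.

**Theorem 4.1.** *If $0<t<t_c$ and $L\ge200\,e^{tE}$, then $n(e^{tE})\ge e^{-(I(t)+o(1))E}$.*

## 5. Limiting density and screening length

In this section $E\to\infty$, and $L=L(E)$ is any function with $\log L/E\to\infty$. Since the estimates are uniform in $L$, one may equally let $L\to\infty$ first.

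**Theorem 5.1.** *For every $\sigma>0$ and $0\le t<t_c$,*
$$\lim\frac1E\log n(e^{tE})=-\inf_{t<t'<t_c}I(t').$$
*In particular, the total density of vortices satisfies*
$$-\lim\frac{\log n(1)}E=\begin{cases}\dfrac{1+\sqrt{1-4\sigma/\pi}}\sigma,&\sigma\le2\pi/9,\\[2mm]\dfrac2{\sqrt{8\pi\sigma}-\pi},&\sigma\ge2\pi/9.\end{cases}$$

*Proof.* Since $n$ is nonincreasing, Theorem 4.1 gives the lower bound. For the upper bound, let $t_1\uparrow t_c$ in Corollary 3.8 and use
$$I(t)-2t=\frac{4\big((1+\pi t)^2-v^2t^2\big)}{v^2t}.\tag{5.1}$$
This is positive for $t<t_c$, and it vanishes at $t_c$ when $t_c$ is finite.

For $\sigma<\pi/4$, the function $I$ is convex with minimum at $(\pi^2-4\pi\sigma)^{-1/2}$. This point lies below $t_c$ exactly when $\sigma<2\pi/9$. In all other cases the infimum is $I(t_c)=2t_c$. ∎

We end with the screening length. Fix a Lipschitz function $f\not\equiv0$ with compact support, put $f_{z,R}=f((\cdot-z)/R)$, and define the charge fluctuation
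$$S(R)=\frac1{|\Omega|}\int_{\mathbb R^2}\mathbb E\langle q,f_{z,R}\rangle^2\,dz.$$
The frozen charge $\operatorname{curl}A/2\pi$, tested against $f_{z,R}$, has variance $\sigma\|\nabla f\|_2^2/4\pi^2$ for every $R$. So the vortices cannot screen it while $S(R)$ is small.

**Theorem 5.2.** *For each $t<t_c$ there is $c>0$ such that, for large $E$,*
$$\sup_{1\le R\le e^{tE}}S(R)\le e^{-cE}.$$
*If $\sigma\le\pi/8$, this holds for every $t$. If $\sigma>\pi/8$, then*
$$\sup_{1\le R\le e^{t_cE}}S(R)\ge e^{-o(E)}.$$
*Thus, for $\xi_\varepsilon=\inf\{R\ge1:S(R)\ge e^{-\varepsilon E}\}$, the upper and lower limits of $\log\xi_\varepsilon/E$ both tend to $t_c$ as $\varepsilon\to0$.*

*Proof.* Let $t<t_1<t_c$. By Corollary 3.8 and (5.1), $r^2n(r)\le e^{-c'E}$ for $r\le e^{tE}$, with $c'>0$ independent of $\kappa$. Split $q$ at the length $R/N$, and apply (iii) to the short pairs and (ii) to the others. This gives
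$$S(R)\le e^{o(E)}\big(N^{-2}+R^2n(R/N)\big)\le e^{o(E)}\big(N^{-2}+N^2e^{-c'E}\big).$$
Taking $\kappa$ small proves the first assertion.

Now let $0<t<t_c<\infty$ and $r=e^{tE}$. Let $x$ be a vortex with $\ell(x)\ge r$, and let $X$ be the set of vortices in $B(x,r)$ with $\ell\ge r/N$. By (ii), $X$ has at most $E^{2/3}$ points. So for one of the radii $R=R_j=rE^{-3j}$, with $1\le j\le E^{2/3}+1$, the annulus $\{R/E\le|y-x|\le ER\}$ misses $X$. All these radii are $re^{-o(E)}$.

If $y\in X\cap B(x,R/E)$ has sign opposite to $x$, then $\ell(y)\le|x-y|$ by (2.4). Its partner therefore also lies in $X\cap B(x,R/E)$. It follows that this set has nonzero total charge.

On a set of points $z$ of area $cR^2$ we have $|f_{z,R}(x)|\ge\frac12\max|f|$. For these $z$,
$$|\langle q^{\ge r/N},f_{z,R}\rangle|\ge\tfrac12\max|f|-CE^{-1/3}.$$
By (iii), applied on a fine net, $\langle q^{<r/N},f_{z,R}\rangle\prec1/N$ simultaneously for all these $z$. By (ii), each couple $(z,j)$ arises from at most $E^{2/3}$ vortices $x$. Hence, by Theorem 5.1,
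$$\sum_jS(R_j)\ge e^{-o(E)}r^2n(r)\ge e^{-(2(t_c-t)+o(1))E}.$$
Letting $t\uparrow t_c$ completes the proof. ∎
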